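\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{One-way functions are not black-box useless for key agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns \emph{black-box uselessness}, the property that one cryptographic primitive does not help to construct another, whatever else is available. Couteau, Farshim and Mahmoody conjectured that one-way functions are black-box useless for key agreement. We refute the conjecture. We define a primitive $\cZ$, with a polynomial time security game, such that $\cZ$ and any one-way function yield three-message key agreement in a fully black-box way, while $\cZ$ alone does not yield key agreement even in the $\forall\exists$-semi-black-box sense. The proof gives an oracle relative to which there are no one-way functions, but key agreement becomes possible once an independent random oracle is added. So no relativizing proof can weaken the hypothesis $\mathrm{P}=\mathrm{NP}$ in the theorem of Impagliazzo and Rudich to the nonexistence of one-way functions.
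\end{abstract}

\section{Introduction}\label{intro}

\textbf{Black-box uselessness} was introduced by Couteau, Farshim and Mahmoody \cite{CFM} to make black-box separations composable. An ordinary separation says that a primitive $\cP$ does not suffice for constructing a primitive $\cQ$. It leaves open the possibility that $\cP$ is an essential ingredient of a construction that also uses something else. One calls $\cP$ \emph{useless} for $\cQ$ if this never happens: for every auxiliary primitive $\cZ$, if $\cQ$ has a black-box construction from $\cP$ and $\cZ$, then it has one from $\cZ$ alone.

The natural test case is the first separation of the subject. Impagliazzo and Rudich \cite{IR} proved that, if $\mathrm{P}=\mathrm{NP}$, no key agreement protocol is secure relative to a random oracle. Barak and Mahmoody \cite{BM} later found an attack with the optimal number of queries. These results suggest that one-way functions contribute nothing to key agreement. In \cite{CFM}, uselessness was proved for perfectly correct protocols in which one party calls the one-way function a constant number of times, and for protocols with a single round of interaction in the style of Merkle. It was conjectured there to hold for general key agreement.

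We show that the conjecture fails, already for protocols with three messages (Corollary \ref{main}). Our construction and its security reduction are uniform and fully black-box. Our separation also excludes constructions that depend on the implementation of $\cZ$, and reductions that use the code of the adversary. The auxiliary primitive is made for the purpose, but it does not exploit the generality of the abstract notion of a primitive. Its security is a game with a polynomial time challenger, and it has implementations that stay secure in the presence of a random oracle.

The approach of \cite{CFM} is a case distinction. If $\cZ$ already yields a one-way function, a second one is superfluous. If it does not, one tries to carry out the attack of \cite{IR} with the resulting inverter. However, an inverter need only work on efficiently samplable distributions. We arrange that the eavesdropper's knowledge has no such distribution.

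In outline, Alice chooses a long word $y$ and publishes a hash of it. The primitive lets her send one short seed for each position of $y$, but erases the seeds at a random set $\theta$ of positions. She stretches the seeds, using the one-way function, and encrypts $y$ with them. Bob can read half of the positions, except for the erased ones. He publishes a hash of what he has read, and the secret is his choice of a half. An eavesdropper with an inverter can learn $\theta$, and all of $y$ outside $\theta$. The honest parties, even together, know only half of $\theta$. So a sampler that plays both parties knows more about $y$ than the eavesdropper does, but cannot tell what it should forget in order to imitate her. The seeds are so short that the primitive alone cannot do the forgetting for it.

The main difficulty is to define an inverter that works for every sampler and yet is of no use to this eavesdropper, however she encodes her knowledge. Our inverter is based on a solitaire game whose player may add random false entries, called \emph{decoys}, to the oracle. The honest parties' secrets are distributed like two more decoys, which gives security (Section \ref{security}). A counting argument then shows that decoys rarely produce false preimages of a sampler's output (Section \ref{counting}).

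Several ingredients are borrowed. Adding a restricted inverter to random tables goes back to Simon \cite{Sim}, and hiding the inverter from the construction to Hsiao and Reyzin \cite{HR}. Wee \cite{Wee} gave an oracle with average-case hardness and no one-way functions. We use the isolation technique of Valiant and Vazirani \cite{VV}. Our channel resembles the wiretap channel of Ozarow and Wyner \cite{OW}, and the decoy game is similar in spirit to the closure operation of Razborov \cite{Raz}. Apart from the standard results collected in Fact \ref{known}, the paper is self-contained. Remark \ref{scope} states which variants of the conjecture we do not decide.

\section{Primitives and black-box constructions}\label{prelim}

Logarithms are to the base $2$, and PPT stands for ``probabilistic polynomial time''. Random choices are uniform and independent unless stated otherwise. An oracle is a function from strings to strings with polynomially bounded output length.

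Following Reingold, Trevisan and Vadhan \cite{RTV}, a \textbf{primitive} is a set of \textbf{implementations} together with a relation that says which adversaries \textbf{break} which implementations. An adversary breaks a \textbf{one-way function} if it inverts it on a random input with non-negligible probability. In a \textbf{key agreement} protocol, Alice and Bob receive $1^n$, exchange messages, and output bits that are equal except with negligible probability. An adversary breaks the protocol if it predicts Bob's bit from the transcript with non-negligible advantage. An implementation of the \textbf{joint primitive} $(\cP,\cZ)$ is a pair of implementations, and breaking it means breaking one of the two. A primitive \textbf{exists relative to} an oracle $\Gamma$ if it has an implementation that is efficient relative to $\Gamma$ and is broken by no PPT machine with oracle $\Gamma$.

\begin{definition}\label{bb}
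1. A \textbf{fully black-box construction} of $\cQ$ from $\cP$ is a pair of PPT oracle machines. The first, with any implementation $f$ of $\cP$ as its oracle, implements $\cQ$. The second, with oracle access to $f$ and to any adversary that breaks this implementation of $\cQ$, breaks $f$. As is customary \cite{BBF}, the second machine may depend on a polynomial bounding the inverse of the adversary's advantage.

2. There is a \textbf{$\forall\exists$-semi-black-box construction} of $\cQ$ from $\cP$ if, for every implementation $f$ of $\cP$, some PPT machine with oracle $f$ implements $\cQ$ in such a way that, if a PPT machine with oracle $f$ breaks it, then a PPT machine with oracle $f$ breaks $f$.
\end{definition}

A construction of the first kind is also one of the second kind. We shall refute uselessness with the first kind in its hypothesis and the second kind in its conclusion. This refutes all versions lying between the two as well.

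\begin{fact}\label{known}\
\begin{enumerate}
\item \emph{\cite{HILL}} There is a fully black-box construction of a pseudorandom generator $G:\bits^n\to\bits^{n^4}$ from a one-way function.
\item \emph{\cite{GL}} An adversary that predicts the inner product of a string $\kappa$ with a public random string, with advantage $\delta$ and given side information, can be used as a black box to recover $\kappa$ from the side information. This takes time polynomial in $|\kappa|/\delta$ and succeeds with probability polynomial in $\delta/|\kappa|$.
\item \emph{\cite{IL}} There is a fully black-box construction of a one-way function from key agreement.
\item \emph{\cite{IR}} For every oracle $\Gamma$ and almost every random oracle $O$, one-way functions exist relative to $(\Gamma,O)$.
\end{enumerate}
\end{fact}

\section{The primitive $\cZ$}\label{primitive}

An implementation of $\cZ$ has a separate part for each value $n$ of the security parameter. We call this part \textbf{level} $n$, and usually omit $n$ from the notation.

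At level $n$ there is a linearly ordered set $P$ of \textbf{positions}, divided into $2n$ \textbf{rows}. The rows are indexed by the pairs $(i,0),(i,1)$ with $1\le i\le n$. Each row consists of $n^5$ \textbf{blocks} of $8n$ positions. We put
\[
\rho=8n^6,\qquad \lambda=n^4,\qquad \ell=(n-\tfrac12)\rho\lambda,\qquad \Lambda=\rho\lambda/16=n^{10}/2,\qquad \zeta=2n^6\lambda .
\]
Thus $\rho$ is the length of a row. A \textbf{seed vector} $x$ assigns an $n$-bit string $x_p$ to each position $p$. A \textbf{word} $y$ assigns a $\lambda$-bit string $y_p$ to each position $p$. For $j\in\bits^n$, let $P_j$ be the union of the rows $(i,j_i)$, and let $y|j$ be the restriction of $y$ to $P_j$.

A \textbf{pattern} is a set $\theta\subseteq P$ with exactly one position in each block. By $y^\theta$ we mean the result of replacing $y_p$ by zeros for all $p\in\theta$. This erases $\zeta$ bits. The same notation applies to seed vectors.

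\begin{fact}\label{cover}
For any pattern $\theta$, any $j\ne j'$ and any $v,v'$, at most $2^{\ell-4\Lambda}$ words $y$ satisfy both $y^\theta|j=v$ and $y^\theta|j'=v'$.
\end{fact}

\begin{proof}
The set $P_j\cup P_{j'}$ contains at least $n+1$ rows. So the two equations fix $y$ at no fewer than $(n+1)(1-\frac1{8n})\rho\ge(n+\frac34)\rho$ positions. At most $(n-\frac34)\rho\lambda=\ell-4\Lambda$ bits remain free.
\end{proof}

The \textbf{control tables} of level $n$ are a function $K:\bits^n\times\bits^n\to\bits^n$ and permutations $g_0$, $g_1$, $\alpha_{x,y}$, $\beta_j$ of $\bits^n$. Here $x$ ranges over seed vectors, $y$ over words and $j$ over $\bits^n$. A \textbf{password} is a triple $(a,b,\kappa)$ with $\kappa=K(g_1(a),g_1(b))$.

A \textbf{session} is a pair $t=(u,u')$ of $n$-bit strings. The \textbf{session tables} of $t$ are:
\begin{itemize}
\item a pattern $\theta_t$, and a seed vector $\pi_t$ called the \textbf{pad};
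\item a function $H_t$ from words to $\bits^\ell$;
\item a function $E_t(c,j,v)$ with values in $\bits^{3n}$, where $c\in\bits^\ell$, $j\in\bits^n$, and $v$ is the restriction of a word to $P_j$.
\end{itemize}

The tables determine an oracle $Z$ with the following operations. Every query includes its level in unary, and $a,b,u,u',j$ are $n$-bit strings.
\begin{enumerate}
\item Evaluation of $g_0(a)$, of $g_1(a)$, of $K(g_0(a),u)$, of $K(u,g_0(b))$, and of $\beta_j(b)$.
\item $\op{Send}(u,x,y,a)=(t,\ x^{\theta_t}\oplus\pi_t,\ H_t(y))$, where $t=(u,\alpha_{x,y}(a))$.
\item $\op{Read}(j,b,u')=(\theta_t\cap P_j,\ \pi_t|j)$, where $t=(\beta_j(b),u')$.
\item $\op{Reply}(j,b,u',c,v)=E_t(c,j,v)$, where $t=(\beta_j(b),u')$.
\item $\op{Dec}(u,x,y,a,d)$ is the least $j$ with $E_t(H_t(y),j,y^{\theta_t}|j)=d$, where $t=(u,\alpha_{x,y}(a))$. It is $\bot$ if there is no such $j$.
\item $\op{Peek}(\omega,t,y)=(\theta_t,\pi_t,H_t(y))$ if $\omega$ is a password, and $\bot$ otherwise.
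\end{enumerate}
Intuitively, the two halves of a session are perfectly hiding commitments to $j$ and to $(x,y)$. Someone who cannot find collisions can use a session with only one $j$ and only one $(x,y)$.

\begin{definition}\label{defZ}
An \textbf{implementation of $\cZ$} is an oracle that answers the above queries according to some tables, answers all other queries arbitrarily, and satisfies the following \textbf{correctness condition} for all large $n$: for random $t,y,j$ and $c=H_t(y)$, the probability that $E_t(c,j',y^{\theta_t}|j')=E_t(c,j,y^{\theta_t}|j)$ for some $j'\ne j$ is at most $2^{-n}$.

An adversary \textbf{breaks} the implementation if it wins the following game with non-negligible probability.
\begin{enumerate}
\item The adversary sends a password of level $n$. If it fails to do so, it loses.
\item The challenger chooses $j,b,u',y$ at random. It sends the \textbf{challenge} $(t,V,c,d)$, where
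\[t=(\beta_j(b),u'),\qquad V=y^{\theta_t},\qquad c=H_t(y),\qquad d=E_t(c,j,V|j).\]
\item The adversary wins if it answers with $j$.
\end{enumerate}
\end{definition}

The challenger is a PPT oracle machine: it checks the password and obtains $\theta_t$ and $c$ by $\op{Peek}$, and it obtains $d$ by $\op{Reply}$. Since each $\beta_j$ is a permutation, $t,y,j$ are uniform and independent in the game.

\begin{fact}\label{correct}
Random tables satisfy the correctness condition with probability $1$.
\end{fact}

\begin{proof}
The probability in that condition has expectation at most $2^n2^{-3n}$. It therefore exceeds $2^{-n}$ with probability at most $2^{-n}$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Key agreement from $\cZ$ and a one-way function}\label{protocol}

\begin{theorem}\label{construction}
There is a fully black-box construction of three-message key agreement from a one-way function and $\cZ$.
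\end{theorem}

\begin{proof}
Let $G:\bits^n\to\bits^\lambda$ be the generator of Fact \ref{known}(1). The protocol is as follows.
\begin{enumerate}
\item Bob chooses $j,b,b_0$. He sends $u=\beta_j(b)$ and $B=g_0(b_0)$.
\item Alice chooses $x,y,a,a_0$. She sends $(t,\hat x,c)=\op{Send}(u,x,y,a)$, the string $A=g_0(a_0)$, and the strings $z_p=y_p\oplus G(x_p)$ for all $p\in P$.
\item Bob calls $\op{Read}$. From its answer and $\hat x$ he recovers $x_p$, and hence $y_p$, for all $p\in P_j\setminus\theta_t$. He computes $d=E_t(c,j,y^{\theta_t}|j)$ by $\op{Reply}$, and sends $d$ and a random $2n$-bit string.
\end{enumerate}
Alice finds $j$ by $\op{Dec}$, with error probability at most $2^{-n}$ for large $n$. Both parties compute $K(A,B)$. They output the inner product of $(K(A,B),j)$ with Bob's random string.

Suppose the protocol is broken. By Fact \ref{known}(2), we get an adversary $\cA$ that finds $(K(A,B),j)$ with non-negligible probability $\varepsilon$ from the transcript, the last random string being omitted.

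First we use $\cA$ to obtain a password. Run the protocol, but replace $A$ and $B$ by $g_1(a_1)$ and $g_1(b_1)$ for random $a_1,b_1$. The distribution of the transcript is unchanged. So, with some probability $\delta\ge\varepsilon$, the output of $\cA$ completes $(a_1,b_1)$ to a password. This can be checked by $\op{Peek}$. Both algorithms below begin in this way, and give up if they get no password.

With a password, a challenge $(t,V,c,d)$ and strings $(z_p)_{p\in\theta_t}$ can be completed to a transcript. Namely, choose $A,B,x$ at random, put $\hat x=x^{\theta_t}\oplus\pi_t$, and put $z_p=V_p\oplus G(x_p)$ for $p\notin\theta_t$.

The first algorithm is a distinguisher for $G$. It receives $2n^6$ strings of length $\lambda$. It generates a challenge itself, and so knows $y$ and $j$. It indexes its input strings as $(\gamma_p)_{p\in\theta_t}$, puts $z_p=y_p\oplus\gamma_p$ for $p\in\theta_t$, and completes the transcript. It accepts iff $\cA$ finds $j$.

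In the real protocol, $t$ is uniform and independent of $(x,y,j)$, because the $\alpha_{x,y}$ and $\beta_j$ are permutations. Given $t$, a seed $x_p$ with $p\in\theta_t$ affects the transcript only through $G(x_p)$. Hence, if the $\gamma_p$ are independent outputs of $G$, the transcript and $j$ have their real distribution, and the distinguisher accepts with probability at least $\delta\varepsilon$. If the $\gamma_p$ are uniform, then the $z_p$ with $p\in\theta_t$ are uniform and independent of everything else. Let $\delta\varepsilon'$ be the probability of acceptance in this case.

The second algorithm plays the game of Definition \ref{defZ}. It sends its password, completes the challenge using uniform $z_p$ for $p\in\theta_t$, and returns the value of $j$ proposed by $\cA$. It wins with probability $\delta\varepsilon'$.

The advantage of the first algorithm and the winning probability of the second add up to at least $\delta\varepsilon\ge\varepsilon^2$. So one of them is non-negligible. In the second case $\cZ$ is broken. In the first case the usual hybrid argument breaks $G$, and hence the one-way function.
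\end{proof}

\section{Decoys and the oracle $D$}\label{decoys}

From now on all tables are chosen at random. A \textbf{circuit} is a Boolean circuit that may also have gates for the operations of $Z$. Its \textbf{size} is the length of its description, which can be increased at will by padding. The size bounds the numbers of inputs, outputs and gates, and the level of every gate. With a size $s$ we associate
\[n_0=\lceil\log s\rceil^4,\qquad M=2^{\lceil\log s\rceil^2}.\]
The levels $n$ with $n_0\le n\le s$ are said to be \textbf{protected} for circuits of size $s$.

We consider three kinds of \textbf{lookups} in session tables:
\[
\op{S}(t,x,y)=(x^{\theta_t}\oplus\pi_t,\,H_t(y)),\qquad
\op{R}(t,j)=(\theta_t\cap P_j,\,\pi_t|j),\qquad
\op{E}(t,c,j,v)=E_t(c,j,v).
\]

\begin{definition}\label{ideal}
The \textbf{ideal evaluation} of a circuit $C$ uses the unprotected levels and the control tables directly. It treats the remaining gates of protected levels as follows.
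\begin{itemize}
\item $\op{Send}$ makes its $\op{S}$-lookup, and $\op{Read}$ makes its $\op{R}$-lookup.
\item $\op{Reply}$ makes the lookup $\op{R}(t,j)$ and then its $\op{E}$-lookup.
\item $\op{Dec}$ makes the lookup $\op{S}(t,x,y)$, obtaining a value $c$ of $H_t$. It returns $j$ if an earlier lookup $\op{E}(t,c,j,y^{\theta_t}|j)$ had the answer $d$, and otherwise returns $\bot$. This condition can be checked from the answer to $\op{R}(t,j)$.
\item $\op{Peek}$ returns $\bot$.
\end{itemize}
Repeated lookups are answered from memory and are not counted. The evaluation \textbf{aborts} if it would need two different $\op{S}$-lookups, or two different $\op{R}$-lookups, in one session. If it does not abort on input $r$, its output is denoted by $\tilde C(r)$.
\end{definition}

An ideal evaluation makes at most $2s$ lookups, and all of its $\op{E}$-lookups in one session have the same $j$.

\begin{lemma}\label{faithful}
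Fix a circuit $C$ of size $s$, an input $r$, and the unprotected levels. Except with probability $O(s^22^{-n_0})$, the value $\tilde C(r)$ is defined and equals the true value $C^Z(r)$.
\end{lemma}

\begin{proof}
Follow the ideal evaluation, sampling values of the tables when they are needed. At each protected $\op{Peek}$ gate, sample also the two relevant values of $g_1$. The first departure from the true evaluation must be an abort, the submission of a valid password, or a wrong answer of $\op{Dec}$.

An abort requires two different permutations to have returned the same value. Only $O(s)$ values are sampled, so such a coincidence has probability $O(s^22^{-n_0})$. Without one, no sampled value of $g_0$ equals a sampled value of $g_1$. Then $K$ is never read at a pair of sampled values of $g_1$, and each submitted password is valid with probability at most $2^{-n_0}$. Finally, a wrong answer of $\op{Dec}$ at level $n$ requires that one of at most $2^n$ values of $E_t$ not yet looked up be equal to $d$. This has probability at most $2^{-2n}$.
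\end{proof}

An \textbf{$H$-entry} is a triple $(t,y,c)$. It is \textbf{true} if $H_t(y)=c$. An \textbf{$E$-entry} is a tuple $(t,c,j,v,d)$. It is \textbf{true} if $E_t(c,j,v)=d$. An \textbf{anchor} is a triple $(t,c,V)$, where $V$ is a word that is zero on $\theta_t$. The $H$-entry $(t,y,c)$ \textbf{supports} the anchor $(t,c,y^{\theta_t})$. A \textbf{board} is a set of entries and anchors of the protected levels. The \textbf{true board} consists of all true entries and all anchors that they support.

\begin{definition}\label{game}
The \textbf{decoy game} on a board $\cB$ has one player, who knows $\cB$ and all tables. In each \textbf{move} the player selects an anchor $(t,c,V)\in\cB$ and does one of two things.
\begin{itemize}
\item It requests an \textbf{$H$-decoy}. It then receives the entry $(t,y,c)$, where $y$ is random subject to $y^{\theta_t}=V$.
\item It names a string $d$ and requests an \textbf{$E$-decoy}. It then receives the entry $(t,c,j,V|j,d)$, where $j$ is random.
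\end{itemize}
Each decoy is labeled with its anchor. Decoys are kept apart from the board, which never changes.

A \textbf{run} of $C$ is a non-aborting ideal evaluation of $C$ on some input, in which every value of $H_t$ or $E_t$ needed by a lookup is taken from an entry of $\cB$ or from a received decoy. There is one \textbf{restriction}: a run may not use both an $E$-decoy and an entry of $\cB$ that supports the anchor of that decoy.
\end{definition}

A \textbf{question} is a triple $(C,w,i)$, where $w$ is a string of the output length of $C$ and $i$ is the index of an input bit. Let $\val_m(\cB)$ be the greatest probability with which the player can achieve, in at most $m$ moves, that $C$ has a run with output $w$ on an input $r$ with $r_i=1$. Put
\[\val(\cB)=\frac1M\sum_{m=0}^{M-1}\val_m(\cB).\]
These quantities cannot decrease when the board is enlarged.

\begin{definition}\label{defD}
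For each question choose a random \textbf{threshold} in $[\frac13,\frac23]$. The oracle $D$ answers the question with $1$ if $\val$ of the true board exceeds the threshold, and with $0$ otherwise.
\end{definition}

\begin{example}
Given a challenge $(t,V,c,d)$ with $t=(u,u')$, one might look for the bits of $j$ by asking about the circuit that maps $(j,b)$ to $(\beta_j(b),\op{Reply}(j,b,u',c,V|j))$, with $w=(u,d)$. An exact satisfiability oracle would reveal them. But the player can repeatedly select the anchor $(t,c,V)$ and name $d$. Every such move creates a run with output $w$ and a new random $j$. So $D$ answers $1$ for every bit of $j$.
\end{example}

\section{The security of $\cZ$ in the presence of $D$}\label{security}

\begin{theorem}\label{secure}
Let $q=q(n)$ be a polynomial. An adversary that makes at most $q$ queries to $(Z,D)$, each of length at most $q$, wins the game of Definition \ref{defZ} with probability $O(q^22^{-\log^2n})$. The probability includes the choice of tables and thresholds, and the adversary may be computationally unbounded.
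\end{theorem}

\begin{proof}
The challenge does not depend on the password. So we may give it to the adversary at the start and waive the password. Let $n$ be large.

Choose tables $Z$, thresholds, and $t,c,d$ at random. Let $V$ be a random word that is zero on $\theta_t$. Then choose $j^*$ at random, and $y^*$ at random subject to $(y^*)^{\theta_t}=V$. Let $Z^*$ result from $Z$ by the two assignments
\[H_t(y^*):=c,\qquad E_t(c,j^*,V|j^*):=d.\]
The tables $Z^*$, the challenge $(t,V,c,d)$ and the answer $j^*$ have the same joint distribution as in the game. In the \textbf{real experiment} the adversary has the oracle $Z^*$, and questions are answered from the true board $\cB^*$ of $Z^*$.

In the \textbf{reference experiment} the adversary has the same coins and challenge, but the oracle $Z$. Questions are answered, with the same thresholds, from the board $\cB$ obtained by adding the anchor $(t,c,V)$ to the true board of $Z$. This experiment is independent of $(y^*,j^*)$, so it outputs $j^*$ with probability at most $2^{-n}$. It remains to bound the probability that one of its queries has a different answer in the real experiment.

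By Fact \ref{cover}, the following holds in $Z$ except with probability $2^{2n-4\Lambda}$:
\begin{equation}\label{clean}
\text{for every $y$ with $H_t(y)=c$, at most one $j$ satisfies $y^{\theta_t}|j=V|j$.}
\end{equation}
Fix the coins, and fix $Z,t,V,c,d$ satisfying (\ref{clean}). In particular, no entry of $\cB$ supports $(t,c,V)$.

\emph{CASE 1: a query to $Z$.} The query reads $H_t$ at no more than one word, which is $y^*$ with probability at most $2^{-\zeta}$. A $\op{Reply}$ query reads the changed value of $E_t$ for at most one choice of $j^*$. By (\ref{clean}), so does a $\op{Dec}$ query with a word other than $y^*$. The two answers therefore differ with probability at most $2^{1-n}$.

\emph{CASE 2: a question about a circuit of size $s\le q$.} If $s<n$, level $n$ plays no role. Otherwise level $n$ is protected, because $\lceil\log q\rceil^4\le n$, and we have $M\ge2^{\log^2n}$. We enclose both $\val_m(\cB)$ and $\val_m(\cB^*)$ between a common lower and a common upper bound.

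The lower bound is $\val_m(\cB\cap\cB^*)$. Fix an optimal strategy on $\cB$, and one winning run for each of its winning plays. A player on $\cB\cap\cB^*$ can imitate this strategy, privately sampling the outcome of any move whose anchor is missing. It wins whenever the original does, unless the fixed run uses a missing entry or a decoy with a missing anchor. The run uses at most $2s$ entries and decoys, and is independent of $(y^*,j^*)$. Any given entry or anchor of $\cB$ is missing for at most one value of $y^*$, or for at most one value of $j^*$. Hence, with expectation over $(y^*,j^*)$,
\[\Exp\,\val_m(\cB\cap\cB^*)\ge\val_m(\cB)-2s2^{-n}.\]

The upper bound is the optimal winning probability $U_m$ of a player on $\cB$ who has $m$ moves left and already holds the decoys $(t,y^*,c)$ and $(t,c,j^*,V|j^*,d)$, both with anchor $(t,c,V)$. Clearly $U_m\ge\val_m(\cB)$. Also $U_m\ge\val_m(\cB^*)$. Indeed, every anchor of $\cB^*$ is in $\cB$, and every entry of $\cB^*$ outside $\cB$ is one of the two decoys. The restriction does not affect the second decoy, since no entry of $\cB$ supports its anchor. The two decoys are distributed as the outcomes of two moves on $\cB$, and so
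\[\Exp\,U_m\le\val_{m+2}(\cB).\]

Averaging over $m$, the differences $\val_{m+2}(\cB)-\val_m(\cB)$ telescope, and we get
\[\Exp\,|\val(\cB)-\val(\cB^*)|\le 2/M+2s2^{-n}.\]
When the reference experiment first asks a question, its threshold is independent of the past and of $(y^*,j^*)$. The two answers thus differ with probability at most $6/M+6s2^{-n}$.

Summing over the $q$ queries proves the theorem.
\end{proof}

\section{Decoys rarely produce preimages}\label{counting}

We begin with a single, sufficiently large level $n$, and put $T=2^{\sqrt n}$. A \textbf{program} is a deterministic procedure that makes at most $T$ lookups of level $n$ and then outputs a string or aborts. It repeats no lookup, and makes at most one $\op{S}$-lookup and at most one $\op{R}$-lookup in each session. Runs of programs are defined as in Definition \ref{game}. A \textbf{$k$-run} is a run that uses decoys in exactly $k$ sessions, and at most one $E$-decoy in each.

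\begin{lemma}\label{onelevel}
Fix $k\ge1$ and a family of $Q$ programs, and choose the session tables of level $n$ at random. Let $\phi_k(w)$ be the greatest probability with which the player can achieve, in at most $T$ moves on the true board, that some program of the family has a $k$-run with output $w$. Then
\[\Exp\sum_w\max\{0,\ \phi_k(w)-2^{-nk/5}\}\ \le\ Q\,2^{-n^3k}.\]
\end{lemma}

Sections \ref{sketches}--\ref{exceptional} prove this lemma. They show that a win requires either unusual luck in the play or an unusual coincidence in the tables. Section \ref{alllevels} passes from one level to all levels.

\subsection{Sketches}\label{sketches}

A \textbf{half-space} is the set of all words that have a prescribed bit at a prescribed place. A \textbf{shape} declares each $i\in\{1,\ldots,k\}$ to be an \textbf{$H$-step} or an \textbf{$E$-step}, and assigns a half-space $Y_i$ to each $E$-step. For an $H$-step, $Y_i$ is the set of all words. There are $(32n^{11}+1)^k\le T^k$ shapes. We write $h$ for the number of $H$-steps of the shape under consideration.

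\begin{definition}\label{sketch}
A \textbf{sketch} of a given shape consists of a program of the family, a sequence of lookups and answers along which it produces an output, distinct sessions $t_1,\ldots,t_k$, and a set of $\op{E}$-lookups in these sessions that are declared \textbf{free}. The following must hold.
\begin{enumerate}
\item In all other sessions the answers are true. The answers to all non-free $\op{E}$-lookups are true.
\item In each $t_i$, the parts of the answers that depend on the pattern and pad agree with some pattern and pad, not necessarily the true ones.
\item If $i$ is an $H$-step, then $t_i$ has an $\op{S}$-lookup, whose $H$-value may be arbitrary, and at most one free lookup.
\item If $i$ is an $E$-step, then $t_i$ has exactly one free lookup. If it has an $\op{S}$-lookup, then the word of that lookup lies outside $Y_i$ and its $H$-value is true.
\end{enumerate}
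The \textbf{principal entry} $e_i$ is the $H$-entry given by the $\op{S}$-lookup in clause 3, or the $E$-entry given by the free lookup in clause 4. The \textbf{private data} of step $i$ are the true $\theta_{t_i}$ and $\pi_{t_i}$, and the restriction of $H_{t_i}$ to $Y_i$. A sketch is \textbf{genuine} if clause 2 holds with the true patterns and pads, and the principal entry of every $H$-step supports an anchor of the true board.
\end{definition}

Being a sketch does not depend on the private data of any of its steps.

Every $k$-run gives a genuine sketch, as follows. In each session with decoys, take as principal the $H$-decoy if there is one, and otherwise the $E$-decoy. Order the sessions by the times at which their principal decoys were received. Declare free the lookups answered by $E$-decoys. For an $E$-step $i$, take a true entry $(t_i,y,c)$ that supports the anchor of the decoy. By the restriction, the $\op{S}$-lookup of $t_i$, if any, has a word $y'\ne y$. Choose $Y_i$ to contain $y$ and not $y'$. Thus:
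\begin{equation}\label{supported}
\text{the anchor of each $E$-step $i$ is supported by a true entry whose word is in $Y_i$.}
\end{equation}

Fix a shape. A \textbf{recipe} specifies a program and, for each $i$: the index of the first lookup in $t_i$; the index and answer of the free lookup, if any; and, for an $H$-step, the $H$-value. The number of recipes is at most
\[Q\,\bigl(T(T+1)2^{3n}\bigr)^k2^{\ell h}\le Q\,2^{4nk+\ell h}.\]
Given the tables, a sketch is determined by a recipe and $k$ pairs of a pattern and a pad. There are at most $2^{32n^8}$ such pairs. Call $w$ \textbf{crowded} for the shape if more than $2^{\ell h+k\Lambda/2}$ sketches have output $w$. The number of crowded strings is then at most
\begin{equation}\label{crowded}
Q\,2^{(4n+32n^8-\Lambda/2)k}\le Q\,2^{-2n^3k}.
\end{equation}

\subsection{Heavy steps}\label{heavy}

Fix a shape and an output $w$. Given entries $e_1,\ldots,e_{i-1}$ and a session $t$, consider the sketches with this shape and output whose principal entries begin with $e_1,\ldots,e_{i-1}$ and which have $t_i=t$. Let $\mu_i$ be the distribution of the $i$th principal entry of a random such sketch. If there are none, put $\mu_i=0$. By the observation after Definition \ref{sketch},
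\begin{equation}\label{triangular}
\text{$\mu_i$ does not depend on the private data of the steps $1,\ldots,i$.}
\end{equation}

An entry $e$ is \textbf{heavy} at an $H$-step $i$ if $\mu_i(e)\ge2^{-\ell-\Lambda}$. It is \textbf{heavy} at an $E$-step $i$ if $\mu_i(e)\ge2^{-\Lambda}$. We divide the heavy entries into two classes.

At an $H$-step, let $\mathbf y$ be the word of an entry drawn from $\mu_i$. Say that a position $p$ is \textbf{predictable} for a word $y$ if
\[\Pr[\mathbf y_p=y_p\mid \mathbf y_{p'}=y_{p'}\text{ for all }p'<p]\ \ge\ 2^{-\lambda+\lambda/(8n)}.\]
A heavy entry $(t,y,c)$ is \textbf{exceptional} if no position of $\theta_t$ is predictable for $y$.

At an $E$-step, a heavy entry $(t,c,j,v,d)$ is \textbf{exceptional} if there are a heavy entry $(t,c,j',v',d')$ with $j'\ne j$ and a word $y\in Y_i$ such that
\[H_t(y)=c,\qquad y^{\theta_t}|j=v,\qquad y^{\theta_t}|j'=v'.\]

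A heavy entry that is not exceptional is \textbf{lucky}. We apply these three adjectives to a step of a sketch according to its principal entry. The \textbf{weight} $W_i$ of step $i$ is $16n$ for an $H$-step and $1$ for an $E$-step.

\begin{lemma}\label{dichotomy}
In a sketch whose output is not crowded, either the lucky steps or the exceptional steps have total weight at least $k/4$.
\end{lemma}

\begin{proof}
Let $N_i$ be the number of sketches of this shape and output whose principal entries begin with $e_1,\ldots,e_i$. Then $\mu_i(e_i)\ge N_i/N_{i-1}$, whence
\[\prod_i\mu_i(e_i)\ge 1/N_0\ge2^{-\ell h-k\Lambda/2}.\]
Let $a$ and $b$ be the numbers of heavy $H$-steps and heavy $E$-steps. Looking at the other steps, we get
\[(h-a)(\ell+\Lambda)+(k-h-b)\Lambda\le\ell h+k\Lambda/2.\]
That is, $a(\ell+\Lambda)/\Lambda+b\ge k/2$. Since $(\ell+\Lambda)/\Lambda=16n-7$, the heavy steps have total weight at least $k/2$.
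\end{proof}

\subsection{Lucky steps}\label{lucky}

Fix the tables, $w$, and a strategy. We claim that, with probability at least $1-2^{-nk/5}$, no $k$-run with output $w$ has a sketch whose lucky steps weigh $k/4$ or more.

Fix a shape, the times at which the principal decoys are received, and a set $I$ of steps of weight at least $k/4$. Condition on the play up to the selection of the move for step $i\in I$. This determines $e_1,\ldots,e_{i-1}$, the anchor $(t,c,V)$ and $\mu_i$.

At an $H$-step, the strings $y_p$ with $p\in\theta_t$ are uniform and independent. Given the earlier positions, at most $2^{\lambda-\lambda/(8n)}$ values of $y_p$ make $p$ predictable. So the decoy is lucky with probability at most $2n^62^{-n^3/8}\le2^{-16n^2}$.

At an $E$-step, by (\ref{supported}) we need only consider an anchor supported by a true entry with a word $y\in Y_i$. If two different values of $j$ give heavy decoys, then this $y$ shows that every heavy outcome is exceptional. So at most one outcome is lucky, and it has probability $2^{-n}$.

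In both cases the bound is $2^{-nW_i}$. The product over $I$ is at most $2^{-nk/4}$. Summing over the shapes, the times and $I$ gives $T^kT^k2^k2^{-nk/4}\le2^{-nk/5}$, as claimed.

\subsection{Exceptional steps}\label{exceptional}

Call a sketch \textbf{bad} if it is genuine and its exceptional steps weigh at least $k/4$. We bound the expected number of bad sketches, over the choice of the tables.

Fix a shape, a recipe, and a set $I$ of steps of weight at least $k/4$. Execute the recipe with the true patterns and pads. Every genuine sketch arises from some recipe in this way. Condition on the resulting lookups and answers, assuming that they form a sketch. Condition also on all tables except the private data of its steps. This fixes $w$ and $e_1,\ldots,e_k$.

The private data of different steps are still independent. Each $H_{t_i}$ is still uniform on $Y_i$, since the execution has not read it there. Let $j$ be the argument of the $\op{R}$-lookup in $t_i$, or any $n$-bit string if there is no such lookup. Outside $P_j$, the pattern $\theta_{t_i}$ is still uniform and independent of $H_{t_i}$. Indeed, the only answer that depends on this part of the pattern is $x^{\theta_{t_i}}\oplus\pi_{t_i}$, and each choice of this part agrees with the same number of pads.

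Let $X_i$ be the event that step $i$ meets both of the following requirements. If it is an $H$-step, $e_i$ supports an anchor of the true board. If $i\in I$, the step is exceptional. By (\ref{triangular}), $X_i$ depends only on the private data of the steps $i,\ldots,k$. Fix those of the steps $i+1,\ldots,k$. This fixes $\mu_i$, and we estimate the probability of $X_i$. For $i\in I$ we may assume that $e_i$ is heavy.

\emph{CASE 1: $i$ is an $H$-step, with $e_i=(t,y,c)$.} Whatever $\theta_t$ is, the anchor $(t,c,y^{\theta_t})$ is on the true board with probability at most $2^{\zeta-\ell}$. Suppose also that $i\in I$. The conditional probabilities in the definition of predictability have product $\Pr[\mathbf y=y]\ge2^{-\ell-\Lambda}$. So the number of unpredictable positions is at most
\[\frac{\ell+\Lambda}{\lambda(1-\frac1{8n})}=\frac{(n-\frac7{16})\rho}{1-\frac1{8n}}\le(n-\tfrac14)\rho .\]
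Of the $n\rho$ positions outside $P_j$, at least $\rho/4$ are therefore predictable. In a block with $f$ of these, $\theta_t$ avoids them with probability $1-f/(8n)$, independently of the other blocks. It avoids them all with probability at most $\exp(-n^5/4)\le2^{-128n^4}=2^{-8n^3W_i}$.

\emph{CASE 2: $i\in I$ is an $E$-step.} At most $2^\Lambda$ entries are heavy. By Fact \ref{cover}, whatever $\theta_{t_i}$ is, each of them leaves at most $2^{\ell-4\Lambda}$ candidates for the word $y\in Y_i$. Each candidate has the required $H$-value with probability $2^{-\ell}$. The step is thus exceptional with probability at most $2^{-3\Lambda}\le2^{-8n^3W_i}$.

Now integrate over the private data of step $1$, on which only $X_1$ depends, then over those of step $2$, and so on. This gives
\[\Pr[X_1\cap\cdots\cap X_k]\le2^{(\zeta-\ell)h}\,2^{-2n^3k}.\]
Summing over the recipes and $I$, the expected number of bad sketches of the given shape is at most
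\begin{equation}\label{bad}
Q\,2^{(4n+1)k}\,2^{\zeta h}\,2^{-2n^3k}.
\end{equation}

We can now finish the proof of Lemma \ref{onelevel}. A move produces a prescribed $H$-decoy with probability at most $2^{-\zeta}$. So any strategy obtains all $h$ principal $H$-entries of a given sketch with probability at most $(T2^{-\zeta})^h$. Let $B(w)$ be the sum of $(T2^{-\zeta})^h$ over all bad sketches with output $w$, plus the number of shapes for which $w$ is crowded. By Lemma \ref{dichotomy} and Section \ref{lucky}, $\phi_k(w)\le2^{-nk/5}+B(w)$. By (\ref{crowded}) and (\ref{bad}),
\[\Exp\sum_wB(w)\le T^kQ\,\bigl(T^k2^{(4n+1)k}+1\bigr)2^{-2n^3k}\le Q\,2^{-n^3k}.\]
This proves the lemma.

\subsection{All levels together}\label{alllevels}

\begin{lemma}\label{manylevels}
Let $C$ be a circuit of sufficiently large size $s$ with $R$ inputs, and fix the unprotected levels. Call $w$ \textbf{forgeable} if, in at most $M$ moves on the true board, the player can achieve with probability greater than $1/4$ that some run of $C$ with output $w$ uses a decoy. The expected number of forgeable strings is at most $2^{R-n_0}$.
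\end{lemma}

\begin{proof}
Let each level have its own random strings for each of the $M$ moves. We generate an $H$-decoy at move $m$ as follows. Take the first true entry $(t,y_0,c)$ that supports the anchor, and add to $y_0$, at the positions of $\theta_t$, the random $\zeta$-bit string $\xi_m$ of that level. This gives the right distribution. Moreover, every $H$-decoy $(t,y,c)$ received at move $m$ satisfies $c=H_t(y\oplus\xi_m)$, with the addition made at the same positions. So $c$ is determined by $t,y,m$ and the data of that level, whatever the strategy.

Except with probability $M^22^{-n_0}$, all $E$-decoys of a play have different strings $j$. In that case a run uses at most one $E$-decoy in each session. Consider a run that uses decoys, and let $k_{n'}$ be the number of sessions of level $n'$ in which it does. Choose $n$ to maximize $n^3k_n$, and put $k=k_n$.

The use of a decoy of level $n'\ne n$ can be described in at most $4n'$ bits. We give the index of the lookup, followed by $m$ for an $H$-decoy and by $d$ for an $E$-decoy. Listed in the order of the lookups, these descriptions can be parsed during the evaluation. Their total length is at most
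\[\sum_{n'}8n'k_{n'}\le8n^3k\sum_{n'\ge n_0}(n')^{-2}\le n^3k/4 .\]

Now fix $n$ and $k$. Condition on all control tables, and on the session tables and random strings of the other levels. Each input $r$ and each description of length at most $n^3k/4$ then define a program. It performs the ideal evaluation on $r$, with the described decoys at the other levels, and aborts if the description is malformed. There are at most $2^{R+n^3k/2}$ such programs, and they do not depend on the session tables of level $n$. Under this conditioning, a strategy for the whole game becomes a strategy at level $n$, and the run considered above is a $k$-run of one of the programs. As $2s,M\le2^{\sqrt n}$, Lemma \ref{onelevel} applies.

Average over the random strings and sum over $n$ and $k$. We find that the player's optimal probability of success for $w$ is at most
\[M^22^{-n_0}+\sum_{n\ge n_0,\,k\ge1}2^{-nk/5}+B'(w),\]
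where $B'(w)\ge0$ and
\[\Exp\sum_wB'(w)\le2^R\sum_{n\ge n_0,\,k\ge1}2^{-n^3k/2}\le2^{R-n_0}/8 .\]
For large $s$ the first two terms add up to at most $1/8$. So every forgeable $w$ has $B'(w)>1/8$, and the lemma follows.
\end{proof}

\section{The inverting power of $D$}\label{inversion}

\begin{theorem}\label{invert}
There is a PPT oracle machine $\op{Inv}$ with the following property. Let $s$ be sufficiently large, and let $F$ be a circuit of size at most $s^{1/3}$ with $R$ inputs. Fix the levels that are unprotected for size $s$. Then, except with probability $s^{-2}$ over the other tables, and for all thresholds, $\op{Inv}^D(F,1^s,w)$ finds a preimage of $w=F^Z(r)$ under $F^Z$ with probability at least $1/(128(R+4))$ over $r$ and its own coins. It asks only about circuits of size exactly $s$.
\end{theorem}

\begin{proof}
The machine chooses at random a number $l\in\{1,\ldots,R+4\}$, an affine map $\eta_l:\bits^R\to\bits^l$ over the two-element field, and $\sigma\in\bits^l$. It forms the circuit $C_l(r)=(F(r),\eta_l(r))$, padded to size $s$. Its output is the string of answers to the questions $(C_l,(w,\sigma),i)$ for $1\le i\le R$.

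Let $\tilde F$ be the ideal evaluation of $F$ padded to size $s$. For an input $r$, let $N(r)$ be the number of preimages of $F^Z(r)$ under $F^Z$. Define $l(r)$ by $16N(r)\le2^{l(r)}<32N(r)$. Imagine that all the maps $\eta_l$ have been chosen. Call $r$ \textbf{good} if, for $l=l(r)$:
\begin{enumerate}
\item $\tilde F(r)=F^Z(r)$;
\item $F^Z(r)$ has at most $4N(r)$ preimages under $\tilde F$;
\item none of these, other than $r$, has the same value of $\eta_l$ as $r$;
\item $\tilde C_l(r)$ is not forgeable for $C_l$.
\end{enumerate}
Condition 2 fails for at most a quarter of all $r$, because the sets of preimages under $\tilde F$ are disjoint. When it holds, condition 3 fails with probability at most $4N(r)2^{-l}\le1/4$. For each $l$, the inputs with $l(r)=l$ that satisfy conditions 1 and 3 have distinct values of $\tilde C_l$. So the number of them that violate condition 4 is at most the number of forgeable strings.

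By Lemmas \ref{faithful} and \ref{manylevels}, the loss due to conditions 1 and 4 has expectation at most $O(s^22^{-n_0})+(R+4)2^{-n_0}\le s^{-2}/4$ over the tables. By Markov's inequality it is at most $1/4$, except with probability $s^{-2}$. For such tables, a random $r$ is good with probability at least $1/4$.

Suppose $r$ is good, $w=F^Z(r)$, and the machine has chosen $l=l(r)$ and $\sigma=\eta_l(r)$. If $r_i=1$, the ideal evaluation on $r$ shows that the $i$th question has value $1$. If $r_i=0$, then by condition 3 every winning run uses a decoy, and by condition 4 the value is at most $1/4$. So the machine outputs $r$. Its probability of success is therefore
\[\sum_r\frac{N(r)}{2^R}\Pr[\op{Inv}^D(F,1^s,F^Z(r))=r]\ \ge\ \sum_r\frac{N(r)}{2^R}\cdot\frac{\Pr[r\text{ is good}]}{(R+4)\,32N(r)}\ \ge\ \frac1{128(R+4)}.\qedhere\]
\end{proof}

\section{Black-box helpfulness}\label{conclusion}

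The oracle $D$ inverts circuits that use $Z$ only. To deal with functions that use $D$ as well, we keep $D$ only at a sparse set of sizes.

\begin{theorem}\label{oracle}
There is an implementation $\Gamma$ of $\cZ$ such that:
\begin{enumerate}
\item neither one-way functions nor key agreement exist relative to $\Gamma$;
\item no PPT machine with oracle $\Gamma$ breaks $\Gamma$;
\item for almost every random oracle $O$, no PPT machine with oracle $(\Gamma,O)$ breaks $\Gamma$, and three-message key agreement exists relative to $(\Gamma,O)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_1,c_2,\ldots$ be a sequence of positive integers in which each of them occurs infinitely often. Put $R_1=2$, $s_i=R_i^{c_i}$ and $R_{i+1}=2^{s_i}$. Choose tables and thresholds at random. Let $\Gamma$ answer the queries of $Z$, answer questions as $D$ does when the size of the circuit is one of the $s_i$, and answer everything else with $\bot$. By Fact \ref{correct}, $\Gamma$ is almost surely an implementation of $\cZ$. We show that the three clauses also hold almost surely.

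Let $f$ be an oracle machine that runs in time $R^a$ on inputs of length $R$. Let $F_R$ be the circuit that simulates $f$ on such inputs in the following way. Queries to $Z$ are made by gates. Questions about circuits of size at most $\log R$ are answered from a built-in table of the answers of $\Gamma$. All other queries get the answer $\bot$. The table has size polynomial in $R$, so $F_R$ can be constructed in polynomial time with oracle $\Gamma$. Choose an integer $c>a$ such that $F_R$ has size at most $R^{c/3}$ for all large $R$.

Let $R=R_i$, where $c_i=c$ and $i$ is large. The machine $f$ has no time to write a circuit of size $s_i$, and $s_{i-1}=\log R$. Hence $F_R^Z$ equals $f^\Gamma$ on inputs of length $R$. The description of $F_R$ depends only on thresholds and on the levels up to $\log R$, which are unprotected for size $s_i$. So Theorem \ref{invert} applies. By the Borel--Cantelli lemma, almost surely $\op{Inv}^\Gamma(F_R,1^{R^c},\cdot)$ inverts $f^\Gamma$ with probability at least $1/(128(R+4))$ for all but finitely many of these $R$. Thus $f^\Gamma$ is not one-way. There are countably many $f$, and so clause 1 follows with the help of Fact \ref{known}(3).

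Next, fix a PPT adversary with oracle $(\Gamma,O)$, and regard $O$ as part of its coins. By Theorem \ref{secure}, the expectation $\nu(n)$ of its winning probability is negligible. By Markov's inequality and the Borel--Cantelli lemma, for almost every $(\Gamma,O)$ the winning probability is at most $n^2\nu(n)$ for all large $n$. There are countably many adversaries, among them those that ignore $O$. Fubini's theorem now gives clause 2 and the first half of clause 3. The second half follows from Fact \ref{known}(4) and Theorem \ref{construction}.
\end{proof}

\begin{corollary}\label{main}
One-way functions are not black-box useless for key agreement. Namely, three-message key agreement has a fully black-box construction from a one-way function and $\cZ$, while key agreement with any number of messages has no $\forall\exists$-semi-black-box construction from $\cZ$.
\end{corollary}

\begin{proof}
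The first part is Theorem \ref{construction}. A construction as in the second part, applied to the implementation $\Gamma$, would contradict clauses 1 and 2 of Theorem \ref{oracle}.
\end{proof}

The proof in \cite{IR} relativizes: if $\mathrm{P}=\mathrm{NP}$ relative to an oracle, then adding a random oracle almost surely does not create key agreement. Clauses 1 and 3 of Theorem \ref{oracle} show that this becomes false when $\mathrm{P}=\mathrm{NP}$ is replaced by the nonexistence of one-way functions.

\begin{remark}\label{scope}
We have used the standard definitions, under which an adversary need only succeed for infinitely many input lengths. One can also consider \emph{infinitely-often} one-way functions and key agreement, which count as broken only if the adversary succeeds for all large lengths. Our inverters relative to $\Gamma$ succeed on a sparse set of lengths. We therefore leave open whether infinitely-often one-way functions are useless for infinitely-often key agreement when only a semi-black-box construction is required in the conclusion. Also, our protocol may err with probability $2^{-n}$, so we do not decide the restriction of the conjecture to perfectly correct protocols.
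\end{remark}

\begin{thebibliography}{99}

\bibitem{BBF} P. Baecher, C. Brzuska and M. Fischlin. Notions of black-box reductions, revisited. \emph{ASIACRYPT 2013}.

\bibitem{BM} B. Barak and M. Mahmoody. Merkle's key agreement protocol is optimal: an $O(n^2)$ attack on any key agreement from random oracles. \emph{Journal of Cryptology} 30 (2017). arXiv:0801.3669.

\bibitem{CFM} G. Couteau, P. Farshim and M. Mahmoody. Black-box uselessness: composing separations in cryptography. \emph{ITCS 2021}, LIPIcs 185, 47:1--47:20. Cryptology ePrint Archive, 2021/016.

\bibitem{GL} O. Goldreich and L. Levin. A hard-core predicate for all one-way functions. \emph{STOC 1989}.

\bibitem{HILL} J. H{\aa}stad, R. Impagliazzo, L. Levin and M. Luby. A pseudorandom generator from any one-way function. \emph{SIAM Journal on Computing} 28 (1999).

\bibitem{HR} C.-Y. Hsiao and L. Reyzin. Finding collisions on a public road, or do secure hash functions need secret coins? \emph{CRYPTO 2004}.

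\bibitem{IL} R. Impagliazzo and M. Luby. One-way functions are essential for complexity based cryptography. \emph{FOCS 1989}.

\bibitem{IR} R. Impagliazzo and S. Rudich. Limits on the provable consequences of one-way permutations. \emph{STOC 1989}.

\bibitem{OW} L. Ozarow and A. Wyner. Wire-tap channel II. \emph{AT\&T Bell Laboratories Technical Journal} 63 (1984).

\bibitem{Raz} A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Soviet Mathematics Doklady} 31 (1985).

\bibitem{RTV} O. Reingold, L. Trevisan and S. Vadhan. Notions of reducibility between cryptographic primitives. \emph{TCC 2004}.

\bibitem{Sim} D. Simon. Finding collisions on a one-way street: can secure hash functions be based on general assumptions? \emph{EUROCRYPT 1998}.

\bibitem{VV} L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science} 47 (1986).

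\bibitem{Wee} H. Wee. Finding Pessiland. \emph{TCC 2006}.

\end{thebibliography}

\end{document}
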